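\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\sat}{sat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:outer}}
\newtheorem*{mainC}{Theorem \ref{thm:coherence}}

\title{On Q-points, ccc ideals and measures}
\author{Claude}
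\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that a Q-point exists as soon as there is a ccc ideal on $\omega$ for which every partition into finite sets has a positive selector. In particular, a Q$^+$-measure yields a Q-point, and a non-atomic Q$^+$-measure yields a non-atomic Q-measure. This answers questions of Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz and of Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska. The same method shows that near coherence of filters is equivalent to every measure being nearly ultra and that, consistently, Rudin-Blass minimal measures exist and all of them are Q-measures.
\end{abstract}

\maketitle

\section*{Introduction}

A measure on $\omega$ is, throughout, a finitely additive probability on $\mathcal P(\omega)$ which gives finite sets the value $0$. Free ultrafilters are the two-valued measures. So every kind of special ultrafilter has a counterpart among measures, and one can ask whether the counterpart is really easier to obtain.

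For P-points it is: there is a model with a P-measure and no P-point \cite{BCM}. Likewise, there is a model with a selective measure and no selective ultrafilter \cite{BMMS}. This article concerns the third classical kind. An ultrafilter is a \emph{Q-point} if it contains a selector of every partition of $\omega$ into finite sets. Following \cite{BMMS}, a measure is a \emph{Q-measure} if every such partition has a selector of measure $1$, and a \emph{Q$^+$-measure} if every such partition has a selector of positive measure. An ideal is \emph{Q$^+$} if every such partition has a selector outside the ideal.

A Q-measure gives a Q-point for a trivial reason: its full selectors generate a filter. Positive selectors need not be centered, and the status of Q$^+$-measures was unclear. They arose in Banach space theory in the work of Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz \cite{AMPS}. Their non-existence was established separately in the known models without Q-points: under the Filter Dichotomy \cite{AMPS,BMMS} and in the Laver and Mathias models \cite{AMPS}. Both articles ask whether there can be a Q$^+$-measure in a model with no Q-points, or equivalently with no Q-measures (\cite[Question 1]{AMPS}, \cite[Problem 7.1]{BMMS}).

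We show that there cannot. The only property of measures that matters is the countable chain condition.

\begin{mainA}
For every ccc ideal $\I$ on $\omega$ there is a partition into finite sets, each of whose $\I$-positive selectors belongs to a Q-point disjoint from $\I$.
\end{mainA}

Hence Q-points, Q$^+$-measures and ccc Q$^+$ ideals exist in exactly the same models (Corollary \ref{cor:equiv}). In the language of forcing, if a ccc forcing adds an ultrafilter which has ground model selectors for all ground model partitions, then the ground model already had a Q-point. For a measure $\mu$, with Radon extension $\widehat\mu$ to $\omega^*$, the theorem takes a quantitative form.

\begin{mainB}
The outer $\widehat\mu$-measure of the set of Q-points equals
\[ \inf_{P}\ \sup\{\mu(A)\colon A\text{ is a finite union of selectors of }P\}, \]
where $P$ ranges over the partitions of $\omega$ into finite sets.
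\end{mainB}

Non-atomicity can be preserved as well: the support of a non-atomic Q$^+$-measure carries a non-atomic Q-measure (Theorem \ref{thm:nonatomic}).

The proofs rest on two facts. Modulo a ccc ideal, $\omega^\omega$ locally has a scale. Unless the ideal is somewhere nearly maximal, the length of the scale is at most the reaping number. Together they let a transfinite construction pass through all its stages with no assumption on cardinal invariants. They also give a dichotomy for the Rudin-Blass ordering.

\begin{mainC}
A closed ccc subset of $\omega^*$ either has a finite image under a finite-to-one map, or meets infinitely many near coherence classes.
\end{mainC}

It follows that every measure is nearly ultra if and only if near coherence of filters (NCF) holds. The former was derived in \cite{BCM} from the Filter Dichotomy, which is strictly stronger than NCF \cite{MS}. It also follows that, consistently, Rudin-Blass minimal measures exist and all of them are Q-measures. This answers the second question in \cite[Problem 7.2]{BMMS}.

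The closest earlier constructions are those of Banakh and Blass \cite{BB} and of Horvath and \"Ozalp \cite{HO}. The latter start from infinitely many Q-points and produce more of them and, under additional hypotheses, a non-atomic Q-measure. From these articles we take the idea of a recursion along a family of test partitions, with steps in the style of Ketonen \cite{Ketonen}. Lemma \ref{lem:reaping} adapts an argument of Blass and Mildenberger \cite{BM} on cofinalities of ultrapowers. The averaging at the end of Lemma \ref{lem:closed} comes from \cite{BMMS}, see also \cite{HO}.

Section \ref{sec:prelim} fixes the notation. The two facts above are proved in Section \ref{sec:functions}, and the main theorem in Section \ref{sec:Q}. Section \ref{sec:measures} deals with Q$^+$-measures and Section \ref{sec:coherence} with near coherence.

\section{Preliminaries}\label{sec:prelim}

Ideals on $\omega$ are proper and contain the finite sets, and ultrafilters are free. The space of ultrafilters is $\omega^*$, and $\widehat A=\{\U\colon A\in\U\}$. A \emph{selector} of a partition meets each piece in at most one point.

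Let $\I$ be an ideal. Sets outside $\I$ are \emph{positive}. The ultrafilters disjoint from $\I$ form a closed set $K(\I)\subseteq\omega^*$. Every non-empty closed set has this form, and every family of positive sets closed under finite intersections is contained in a member of $K(\I)$. For a positive $X$, the \emph{restriction} $\I\restr X$ is the ideal $\{A\colon A\cap X\in\I\}$, so $K(\I\restr X)=K(\I)\cap\widehat X$. We write $f\le_\I g$ if $\{n\colon f(n)>g(n)\}\in\I$, and $f\le^*g$ if this set is finite.

An \emph{antichain} is a family of positive sets whose pairwise intersections lie in $\I$. The ideal is \emph{ccc} if all antichains are countable, that is, if the space $K(\I)$ is ccc. In that case a sequence of sets which is monotone modulo $\I$, and whose length is an uncountable regular cardinal, is eventually constant modulo $\I$. The null ideal of a measure is ccc. A family of positive sets is \emph{dense} if every positive set contains one of its members. We call $\I$ \emph{hereditarily Q$^+$} if all its restrictions are Q$^+$, and \emph{atomless} if $\mathcal P(\omega)/\I$ is atomless.

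A finite-to-one $\pi\colon\omega\to\omega$ induces the continuous map $\U\mapsto\pi(\U)=\{A\colon\pi^{-1}[A]\in\U\}$ on $\omega^*$, and it acts on measures by $\pi[\mu](A)=\mu(\pi^{-1}[A])$. We put $\sat_\pi(A)=\pi^{-1}[\pi[A]]$ and call sets of this form \emph{$\pi$-saturated}. For an integer $j$, the shift of $\U$ by $j$ is denoted $\U+j$.

Let $\FF$ be the set of strictly increasing $f\in\omega^\omega$ with $f(n)>n$ for all $n$. Every countable subset of $\omega^\omega$ has a $\le^*$-bound in $\FF$. For $f\in\FF$ let $m_0=0$ and $m_{k+1}=f(m_k)$. Let $P_f$ be the partition into the intervals $[m_k,m_{k+1})$, and let $\pi_f$ take the value $k$ on the $k$-th interval. Then
\begin{equation}\label{eq:gap}
\pi_f(b)\ge\pi_f(a)+2\quad\Longrightarrow\quad f(a)<b .
\end{equation}
A set $A$ is \emph{$f$-sparse} if $f(a)<b$ for all $a<b$ in $A$.

\begin{lem}\label{lem:sparse} Let $f,g\in\FF$.
\begin{enumerate}[(a)]
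\item If $A$ is $g$-sparse, then $\{a\in A\colon f(a)\le g(a)\}$ is $f$-sparse.
\item Every selector of $P_f$ is a union of two $f$-sparse sets.
\item For every partition into finite sets there is $h\in\FF$ such that all $h$-sparse sets are its selectors.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. For (b), separate the even intervals from the odd ones and use \eqref{eq:gap}. For (c), let $h(n)$ exceed all elements of the piece containing $n$.
\end{proof}

Thus an ultrafilter is a Q-point if and only if it contains an $f$-sparse set for every $f\in\FF$. Similarly, an ideal is hereditarily Q$^+$ if and only if, for every $f\in\FF$, the positive $f$-sparse sets are dense.

Ultrafilters $\U,\W$ are \emph{nearly coherent} if $h(\U)=h(\W)$ for some finite-to-one $h$. This is an equivalence relation, and every ultrafilter is nearly coherent with its finite-to-one images (see \cite{Blass86,BB}). NCF says that there is only one class. We call $\U$ and $\W$ \emph{$f$-close} if for all $A\in\U$ and $B\in\W$ there are $a\in A$ and $b\in B$ with $a\le f(b)$ and $b\le f(a)$.

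\begin{lem}\label{lem:close} Let $f,g\in\FF$.
\begin{enumerate}[(a)]
\item For every finite-to-one $h$ there is $f_h\in\FF$ such that any $\U,\W$ with $h(\U)=h(\W)$ are $f_h$-close.
\item If $\U,\W$ are $f$-close and $\{n\colon f(n)\le g(n)\}\in\U\cap\W$, then they are $g$-close.
\item If $\U,\W$ are $f$-close, then $\pi_f(\W)=\pi_f(\U)+j$ for some $j\in\{-1,0,1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $f_h(n)\ge\max\sat_h(\{n\})$. If $h(\U)=h(\W)$, $A\in\U$ and $B\in\W$, then $A$ and $B$ meet a common fiber of $h$. For (b), intersect $A$ and $B$ with the given set. If the conclusion of (c) fails, there is $D\in\pi_f(\U)$ such that $D'=(D-1)\cup D\cup(D+1)$ is not in $\pi_f(\W)$. By \eqref{eq:gap}, the sets $\pi_f^{-1}[D]$ and $\pi_f^{-1}[\omega\setminus D']$ show that $\U,\W$ are not $f$-close.
\end{proof}

\section{Functions modulo a ccc ideal}\label{sec:functions}

\subsection{Scales}

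\begin{df}
Let $\theta$ be an uncountable cardinal. An ideal $\I$ is \emph{$\theta$-scaled} if
\begin{enumerate}[(S1)]
\item there is a sequence $\langle f_\xi\rangle_{\xi<\theta}$ in $\FF$ such that every $g\in\omega^\omega$ satisfies $g\le_\I f_\xi$ for some $\xi$, and
\item every family of fewer than $\theta$ functions has a $\le_\I$-bound.
\end{enumerate}
\end{df}

Both properties pass to restrictions.

\begin{lem}\label{lem:scale}
Every ccc ideal has a restriction which is $\theta$-scaled for some uncountable $\theta$.
\end{lem}
\begin{proof}
Let $\theta$ be the least size of a $\le_\I$-unbounded family. As usual, $\theta$ is regular and uncountable, and there is a $\le_\I$-increasing unbounded sequence $\langle f_\xi\rangle_{\xi<\theta}$ in $\FF$. Every restriction of $\I$ satisfies (S2).

Call a positive set $Y$ \emph{tame} if this sequence is bounded modulo $\I\restr Y$. Take a maximal antichain $\mathcal A$ of tame sets (possibly empty). It is countable, so one function $g$ bounds the sequence modulo $\I\restr Y$ for every $Y\in\mathcal A$. The sets
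\[ X_\xi=\{n\colon g(n)<f_\xi(n)\} \]
increase modulo $\I$, so from some point on they are equal modulo $\I$ to a fixed set $X$. This set is positive, because $g$ is not a $\le_\I$-bound. Also $X\cap Y\in\I$ for all $Y\in\mathcal A$. By maximality, no subset of $X$ is tame.

Now let $h\in\omega^\omega$. The sets $Z_\xi=\{n\in X\colon f_\xi(n)<h(n)\}$ decrease modulo $\I$, so they stabilize at some $Z\subseteq X$. Since $Z\setminus Z_\xi\in\I$ for every $\xi$, the set $Z$ would be tame if it were positive. Hence $Z_\xi\in\I$ for large $\xi$, which means that $h\le_{\I\restr X}f_\xi$. So $\I\restr X$ satisfies (S1).
\end{proof}

\subsection{Splitting}

\begin{df}
An ideal $\I$ is \emph{diffuse} if for every positive $X$ and every finite-to-one $\pi$ there is a $\pi$-saturated $A$ such that $X\cap A$ and $X\setminus A$ are both positive.
\end{df}

Equivalently, no finite-to-one map is constant on any of the sets $K(\I\restr X)$. This property also passes to restrictions.

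\begin{lem}\label{lem:reaping}
Let $\I$ be diffuse and $\theta$-scaled, and let $\R$ be a family of fewer than $\theta$ infinite subsets of $\omega$. Then there is a partition $\langle E_n\rangle_{n\in\omega}$ of $\omega$ such that $E_n\cap R$ is infinite for all $n\in\omega$ and $R\in\R$.
\end{lem}
\begin{proof}
It is enough to find one set $A$ such that $R\cap A$ and $R\setminus A$ are infinite for all $R\in\R$. Indeed, we can then put $E_0=A$, repeat the argument with $\{R\setminus A\colon R\in\R\}$, and so on, finally adding any unused points to $E_0$.

Let $\operatorname{next}_R(n)$ be the least element of $R$ which is $\ge n$. By (S2) there is $g\in\FF$ with $\operatorname{next}_R\le_\I g$ for all $R\in\R$. Write $\pi=\pi_g$. By \eqref{eq:gap},
\begin{equation}\label{eq:next}
\operatorname{next}_R(n)\le g(n)\quad\Longrightarrow\quad \pi(\operatorname{next}_R(n))\in\{\pi(n),\pi(n)+1\}.
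\end{equation}
Let $L$ be the set of even numbers or the set of odd numbers, chosen so that $\pi^{-1}[L]$ is positive. As $\I$ is diffuse, there is $E\subseteq L$ such that $X_0=\pi^{-1}[E]$ and $X_1=\pi^{-1}[L\setminus E]$ are both positive. Put $A=\pi^{-1}[E\cup(E+1)]$.

Fix $R\in\R$. The hypothesis of \eqref{eq:next} holds for infinitely many $n\in X_0$ and for infinitely many $n\in X_1$. For the former, $\operatorname{next}_R(n)\in A$. For the latter, $\operatorname{next}_R(n)\notin A$, because all elements of $L$ have the same parity. So $A$ is as required.
\end{proof}

The next lemma moves this splitting from $\mathcal P(\omega)/\mathit{fin}$ to $\mathcal P(\omega)/\I$, using saturated sets only.

\begin{lem}\label{lem:saturated}
Let $\I$ be ccc, diffuse and $\theta$-scaled, let $\pi$ be finite-to-one, and let $\T$ be a dense family of positive sets. Let $\C$ be a family of fewer than $\theta$ sets. Suppose that each $C\in\C$ belongs to some $\U_C\in K(\I)$ such that
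\[ \sat_\pi(T)\notin\U_C\quad\text{for all }T\in\T . \]
Then there is a partition $\langle A_n\rangle_{n\in\omega}$ of $\omega$ into $\pi$-saturated sets such that $A_n\cap C$ is positive for all $n\in\omega$ and $C\in\C$.
\end{lem}
\begin{proof}
Let $\langle T_k\rangle_{k\in\omega}$ list a maximal antichain in $\T$, with repetitions allowed. By density, every positive set has a positive intersection with some $T_k$. Put
\[ B_k=\sat_\pi(T_k)\setminus\bigcup_{l<k}\sat_\pi(T_l),\qquad R_C=\{k\colon C\cap B_k\notin\I\}. \]
The sets $B_k$ are saturated and pairwise disjoint.

We claim that each $R_C$ is infinite. Given $l$, the set $D=C\setminus\bigcup_{k\le l}\sat_\pi(T_k)$ belongs to $\U_C$, so it is positive. Hence $D\cap T_m$ is positive for some $m$. As $D\cap T_m\subseteq\bigcup_{l<k\le m}B_k$, some $k>l$ belongs to $R_C$.

Apply Lemma \ref{lem:reaping} to $\{R_C\colon C\in\C\}$ and let $A_n=\bigcup_{k\in E_n}B_k$. Add the remaining saturated set $\omega\setminus\bigcup_kB_k$ to $A_0$.
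\end{proof}

\section{Q-points and ccc ideals}\label{sec:Q}

We first reduce the problem to hereditarily Q$^+$ ideals.

\begin{lem}\label{lem:critical}
For every ccc ideal $\I$ there is $f\in\FF$ such that $\I\restr S$ is hereditarily Q$^+$ for every positive $f$-sparse set $S$.
\end{lem}
\begin{proof}
Suppose not. Then for every $f\in\FF$ there are a positive $f$-sparse set $S$ and $g\in\FF$ such that $S$ has no positive $g$-sparse subset. Choose such triples $(f_\alpha,S_\alpha,g_\alpha)$ for $\alpha<\omega_1$, with $g_\beta\le^*f_\alpha$ whenever $\beta<\alpha$. For $\beta<\alpha$, the set $S_\alpha\cap S_\beta$ becomes $g_\beta$-sparse after removing finitely many points, so it is in $\I$. Thus the sets $S_\alpha$ form an uncountable antichain, a contradiction.
\end{proof}

The following lemma is the successor step of the construction. The idea is to use ultrafilters which are \emph{not} Q-points to make room for gluing countably many selectors into one.

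\begin{lem}\label{lem:key}
Let $\I$ be ccc, diffuse, $\theta$-scaled and hereditarily Q$^+$. Suppose that every positive set belongs to a member of $K(\I)$ which is not a Q-point. Then for every $f\in\FF$ and every family $\C$ of fewer than $\theta$ positive sets, there is a selector $S$ of $P_f$ such that $S\cap C$ is positive for all $C\in\C$.
\end{lem}
\begin{proof}
Write $\pi=\pi_f$. The positive selectors of $P_f$ are dense. Let $\langle S_n\rangle_{n\in\omega}$ list a maximal antichain of them, with repetitions allowed. For $C\in\C$ fix $n(C)$ such that $C'=C\cap S_{n(C)}$ is positive. Choose $\U_C\in K(\I)$ which contains $C'$ and is not a Q-point, and choose $g_C\in\FF$ such that $\U_C$ contains no $g_C$-sparse set. By (S2) there is $g\in\FF$ with $g_C\le_\I g$ for all $C\in\C$. By Lemma \ref{lem:sparse}(a), no $\U_C$ contains a $g$-sparse set.

Let $e(n)$ be the last point of the interval of $P_f$ containing $n$. Take $h\in\FF$ with $h(n)\ge e(g(e(n)))$ for all $n$, and let $\T$ be the dense family of positive $h$-sparse sets.
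\medskip

\textbf{Claim.} If $T\in\T$ and $C\in\C$, then $\sat_\pi(T)\notin\U_C$.
\medskip

It suffices to check that $C'\cap\sat_\pi(T)$ is $g$-sparse. Let $a<b$ be two of its elements. They lie in different intervals of $P_f$, since $C'$ is a selector. These intervals contain points $t<t'$ of $T$, and $t'>h(t)\ge e(g(e(t)))$. So the whole interval of $t'$ lies above $g(e(t))$. In particular $b>g(e(t))\ge g(a)$, which proves the claim.
\medskip

By Lemma \ref{lem:saturated}, applied to $\{C'\colon C\in\C\}$, there is a partition $\langle A_n\rangle_n$ of $\omega$ into $\pi$-saturated sets such that every $A_n\cap C'$ is positive. Let
\[ S=\bigcup_{n}(S_n\cap A_n). \]
Each interval of $P_f$ is contained in a single $A_n$, so $S$ is a selector. For $C\in\C$, the set $S\cap C$ contains the positive set $A_{n(C)}\cap C'$.
\end{proof}

\begin{prop}\label{prop:hereditary}
If $\I$ is ccc and hereditarily Q$^+$, then $K(\I)$ contains a Q-point. If $\I$ is also atomless, then $K(\I)$ contains an infinite closed set of Q-points.
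\end{prop}
\begin{proof}
Suppose first that some restriction $\I\restr X$ is a maximal ideal. Its dual ultrafilter contains all positive subsets of $X$, and so it is a Q-point.

From now on let $\I$ be atomless. Then $\I$ is diffuse. Indeed, given a positive $X$ and a finite-to-one $\pi$, take a positive $S\subseteq X$ on which $\pi$ is injective. Split $S$ into two positive sets $S_0,S_1$. The set $\sat_\pi(S_0)$ contains $S_0$ and is disjoint from $S_1$.

The hypotheses on $\I$ pass to restrictions, so by Lemma \ref{lem:scale} we may assume that $\I$ is $\theta$-scaled, with a sequence $\langle f_\xi\rangle_{\xi<\theta}$ as in (S1). If for some positive $X$ all members of $K(\I\restr X)$ are Q-points, we are done, as this closed set is infinite. Otherwise Lemma \ref{lem:key} applies.

Fix pairwise disjoint positive sets $X_m$, $m\in\omega$. By recursion on $\xi<\theta$ choose a selector $S_\xi$ of $P_{f_\xi}$ so that all the sets
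\[ X_m\cap\bigcap_{\xi\in F}S_\xi\qquad(m\in\omega,\ F\subseteq\theta\text{ finite}) \]
are positive. At stage $\xi$ at most $|\xi|+\aleph_0<\theta$ such sets have been formed, so Lemma \ref{lem:key} provides $S_\xi$.

The closed set $Z=K(\I)\cap\bigcap_{\xi<\theta}\widehat{S_\xi}$ meets every $\widehat{X_m}$, so it is infinite. Let $\U\in Z$ and $g\in\FF$. Pick $\xi$ with $g\le_\I f_\xi$. By Lemma \ref{lem:sparse}(b), $\U$ contains an $f_\xi$-sparse set, and then by Lemma \ref{lem:sparse}(a) it contains a $g$-sparse one. So $\U$ is a Q-point.
\end{proof}

\begin{thm}\label{thm:main}
For every ccc ideal $\I$ there is a partition $P$ of $\omega$ into finite sets such that every positive selector of $P$ belongs to a Q-point disjoint from $\I$.
\end{thm}
\begin{proof}
Take $f$ from Lemma \ref{lem:critical} and let $P=P_f$. A positive selector of $P$ has a positive $f$-sparse subset $S$, by Lemma \ref{lem:sparse}(b). Apply Proposition \ref{prop:hereditary} to $\I\restr S$.
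\end{proof}

\begin{cor}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}[(1)]
\item There is a Q-point.
\item There is a Q-measure.
\item There are $\varepsilon>0$ and selectors $S_P$, one for each partition $P$ into finite sets, such that any finite sequence $S_{P_1},\dots,S_{P_n}$ (repetitions allowed) has at least $\varepsilon n$ terms with infinite intersection.
\item There is a Q$^+$-measure.
\item There is a ccc Q$^+$ ideal.
\item In some ccc forcing extension there is an ultrafilter which contains a ground model selector of each ground model partition into finite sets.
\end{enumerate}
\end{cor}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(6) are trivial, and (2)$\Rightarrow$(3) holds with $\varepsilon=1$.

By Kelley's theorem \cite{Kelley}, if every finite sequence of length $n$ from a subset of a Boolean algebra has at least $\varepsilon n$ terms with non-zero meet, then some finitely additive probability is $\ge\varepsilon$ on that subset. Applied to $\mathcal P(\omega)/\mathit{fin}$, this gives (3)$\Rightarrow$(4). Null ideals give (4)$\Rightarrow$(5), and Theorem \ref{thm:main} gives (5)$\Rightarrow$(1).

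For (6)$\Rightarrow$(5), let $p$ force that $\dot\U$ is as in (6), and let $\I=\{A\colon p\Vdash A\notin\dot\U\}$. This is a Q$^+$ ideal. Conditions below $p$ which put distinct members of an antichain into $\dot\U$ are incompatible, so $\I$ is ccc.
\end{proof}

In particular, the absence of Q$^+$-measures in Laver's model, and more generally of ccc Q$^+$ ideals, follows from Miller's theorem \cite{Miller} that this model has no Q-points.

\begin{rem}\label{rem:sharp}
In Theorem \ref{thm:main} one cannot allow antichains of size $\mathfrak d$. In particular, if $\mathfrak d=\omega_1$, the chain condition is optimal. To see this, take a dominating family $\{f_\alpha\colon\alpha<\mathfrak d\}\subseteq\FF$ and almost disjoint infinite sets $A_\alpha$, with $A_\alpha$ being $f_\alpha$-sparse. Choose $\U_\alpha\ni A_\alpha$ which is not a Q-point, and let $\I$ consist of the sets which belong to no $\U_\alpha$. Antichains have size at most $\mathfrak d$. Every partition into finite sets has a selector which is a cofinite subset of some $A_\alpha$, and $\U_\alpha$ is the only member of $K(\I)$ containing it.
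\end{rem}

\section{Q$^+$-measures versus Q-measures}\label{sec:measures}

For a measure $\mu$, let $\widehat\mu$ be the Radon measure on $\omega^*$ with $\widehat\mu(\widehat A)=\mu(A)$ for all $A\subseteq\omega$.

\begin{thm}\label{thm:outer}
For every measure $\mu$, the outer $\widehat\mu$-measure of the set of Q-points equals
\[ \inf_{P}\ \sup\{\mu(A)\colon A\text{ is a finite union of selectors of }P\}, \]
where $P$ ranges over the partitions into finite sets. In particular, $\mu$ is a Q$^+$-measure if and only if the set of Q-points is not $\widehat\mu$-null.
\end{thm}
\begin{proof}
Let $O_P$ be the open set of ultrafilters containing a selector of $P$. By inner regularity and compactness, the supremum in the statement is $\widehat\mu(O_P)$. Each $O_P$ contains all Q-points, so the outer measure is at most the infimum.

Conversely, let $O$ be an open set containing all Q-points, and let $Z=\omega^*\setminus O$. It suffices to find $P$ with $\widehat\mu(O_P\cap Z)=0$, since then $\widehat\mu(O_P)\le\widehat\mu(O)$. We may assume that $\widehat\mu(Z)>0$. Then $\I=\{A\colon\widehat\mu(\widehat A\cap Z)=0\}$ is a ccc ideal and $K(\I)\subseteq Z$. So $K(\I)$ contains no Q-point. By Theorem \ref{thm:main} there is $P$ all of whose selectors are in $\I$. A compact subset of $O_P\cap Z$ is covered by finitely many sets $\widehat S\cap Z$ with $S$ a selector of $P$, so it is null. Hence $\widehat\mu(O_P\cap Z)=0$.

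The last sentence holds because $\mu$ is Q$^+$ exactly when the ideal of null sets is Q$^+$. If it is, then the set of Q-points is not null: otherwise the infimum would be $0$, and taking partitions $P_n$ with $\widehat\mu(O_{P_n})\to0$, Lemma \ref{lem:sparse} would give one $f\in\FF$ with $O_{P_f}\subseteq\bigcap_nO_{P_n}$, so that $P_f$ would have no positive selector. If it is not, then some $O_P$ is null.
\end{proof}

The Q-measure given by Corollary \ref{cor:equiv} is an ultrafilter. We now show that a non-atomic Q$^+$-measure gives a non-atomic one. Recall that a measure is \emph{non-atomic} if $\omega$ has finite partitions into sets of arbitrarily small measure.

\begin{lem}\label{lem:closed}
If $Z\subseteq\omega^*$ is an infinite closed set of Q-points, then there is a non-atomic Q-measure $\nu$ with $\widehat\nu(Z)=1$.
\end{lem}
\begin{proof}
For $\U\in Z$ let $F(\U)$ be the set of members of $Z$ nearly coherent with $\U$. This set is finite. Otherwise, by Lemma \ref{lem:close}(a,b), infinitely many members of $Z$ are $f$-close to $\U$ for a single $f\in\FF$. By Lemma \ref{lem:close}(c), $\pi_f$ takes at most three values on them. But by compactness $Z$ is covered by finitely many sets $\widehat S$ with $S$ a selector of $P_f$, and $\pi_f$ is injective on each of these sets. This is a contradiction.

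So there are pairwise not nearly coherent $\V_n\in Z$, $n\in\omega$. Let $\V$ be an accumulation point of them. After discarding at most one term, $\V\notin F(\V_n)$ for all $n$. Recursively choose $\U_j$ among the $\V_n$, and clopen sets $N_j\supseteq F(\U_j)$, so that
\[ \V\notin N_j\quad\text{and}\quad\U_j\notin N_0\cup\dots\cup N_{j-1}. \]
Then $F(\U_j)$ is disjoint from the closure $Z_j$ of $\{\U_l\colon l\ne j\}$.

Let $\pi$ be finite-to-one. Every member of $Z$ with the same $\pi$-image as $\U_j$ is in $F(\U_j)$. So $\pi(\U_j)$ lies outside the closed set $\pi[Z_j]$, and some element of $\pi(\U_j)$ belongs to no $\pi(\U_l)$ with $l\ne j$. Removing from each of these sets the preceding ones, we get pairwise disjoint $D_j\in\pi(\U_j)$. Choose $S_j\in\U_j$ on which $\pi$ is injective. Then $\pi$ is injective on $\bigcup_j(S_j\cap\pi^{-1}[D_j])$, and this set belongs to every $\U_j$.

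Fix any ultrafilter $\W$ and put
\[ \nu(A)=\lim_{n\to\W}\frac{|\{j<n\colon A\in\U_j\}|}{n}. \]
Clearly $\widehat\nu(Z)=1$, and $\nu$ is a Q-measure by the previous paragraph. Taking $\pi$ to be the identity, we get a partition $\langle D_j\rangle_j$ of $\omega$ with $D_j\in\U_j$. For $r>0$, the $r$ sets $\bigcup_{j\equiv i\ (\mathrm{mod}\ r)}D_j$ have measure $1/r$ each. So $\nu$ is non-atomic.
\end{proof}

\begin{thm}\label{thm:nonatomic}
If $\I$ is an atomless ccc Q$^+$ ideal, then there is a non-atomic Q-measure vanishing on $\I$. In particular, for every non-atomic Q$^+$-measure $\mu$ there is a non-atomic Q-measure vanishing on all $\mu$-null sets.
\end{thm}
\begin{proof}
Take $f$ from Lemma \ref{lem:critical}. Since $\I$ is Q$^+$, there is a positive $f$-sparse set $S$. By Proposition \ref{prop:hereditary}, $K(\I\restr S)$ contains an infinite closed set of Q-points. Apply Lemma \ref{lem:closed}.
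\end{proof}

\section{Near coherence and Rudin-Blass minimal measures}\label{sec:coherence}

The lemmas of Section \ref{sec:functions} do not mention selectors, and they apply equally well to near coherence.

\begin{prop}\label{prop:classes}
If $\I$ is ccc and diffuse, then $K(\I)$ meets infinitely many near coherence classes.
\end{prop}
\begin{proof}
By Lemma \ref{lem:scale} we may assume that $\I$ is $\theta$-scaled, with $\langle f_\xi\rangle_{\xi<\theta}$ as in (S1). Given $\W_1,\dots,\W_r\in K(\I)$, we find a member of $K(\I)$ nearly coherent with none of them. Write $\pi_\xi=\pi_{f_\xi}$ and
\[ Y_\xi=\{\pi_\xi(\W_i)+j\colon 1\le i\le r,\ |j|\le1\}. \]
By recursion we choose sets $D_\xi$, belonging to no member of $Y_\xi$, so that all finite intersections of the sets $\pi_\xi^{-1}[D_\xi]$ are positive.

At stage $\xi$, let $\C$ consist of $\omega$ and the finite intersections formed so far. Then $|\C|<\theta$. Take $\V\in K(\I)$ with $\C\subseteq\V$. If $\pi_\xi(\V)\notin Y_\xi$, we can choose $D_\xi\in\pi_\xi(\V)$.

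So suppose that $\pi_\xi(\V)\in Y_\xi$. Let $\T$ be the family of positive $T$ such that $\pi_\xi[T]$ belongs to no member of $Y_\xi$. It is dense: as $\I$ is diffuse, every positive set splits into $|Y_\xi|+1$ positive pieces with pairwise disjoint $\pi_\xi$-images, and one of the pieces is in $\T$. Also, $\sat_{\pi_\xi}(T)\notin\V$ for $T\in\T$. Lemma \ref{lem:saturated}, with $\U_C=\V$ for all $C$, gives infinitely many disjoint saturated sets $A_n$, each meeting every member of $\C$ in a positive set. Their images are pairwise disjoint, so one of the images belongs to no member of $Y_\xi$. Let it be $D_\xi$.

Finally, take $\U\in K(\I)$ containing every $\pi_\xi^{-1}[D_\xi]$. Suppose that $\U$ is nearly coherent with $\W_i$. Then the two are $g$-close for some $g\in\FF$, and $g\le_\I f_\xi$ for some $\xi$. Both are disjoint from $\I$, so Lemma \ref{lem:close}(b,c) gives $\pi_\xi(\U)\in Y_\xi$. This contradicts the choice of $D_\xi$.
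\end{proof}

\begin{thm}\label{thm:coherence}
Let $K\subseteq\omega^*$ be closed and ccc. Either $\pi[K]$ is finite for some finite-to-one $\pi$, or $K$ meets infinitely many near coherence classes.
\end{thm}
\begin{proof}
Let $K=K(\I)$, and suppose that $\W_1,\dots,\W_r$ represent all classes meeting $K$. By Proposition \ref{prop:classes}, no restriction of $\I$ is diffuse. So the positive sets $X$ for which some finite-to-one map is constant on $K\cap\widehat X$ are dense. Let $\langle X_n\rangle_n$ list a maximal antichain of them. Pick $\U_n\in K\cap\widehat{X_n}$, and let $\U_n$ be nearly coherent with $\W_{i(n)}$.

By Lemma \ref{lem:close}(a,b) there is a single $f\in\FF$ such that, for every $n$, the ultrafilter $\U_n$ is $f$-close both to $\W_{i(n)}$ and to all members of $K\cap\widehat{X_n}$. By Lemma \ref{lem:close}(c), $\pi_f$ maps $K\cap\bigcup_n\widehat{X_n}$ into the finite set
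\[ \{\pi_f(\W_i)+j\colon 1\le i\le r,\ |j|\le2\}. \]
Since $K\cap\bigcup_n\widehat{X_n}$ is dense in $K$ and $\pi_f$ is continuous, $\pi_f[K]$ is contained in the same finite set.
\end{proof}

A measure $\mu$ is \emph{nearly ultra} if $\pi[\mu]$ is an ultrafilter for some finite-to-one $\pi$. It is \emph{Rudin-Blass minimal} if for every finite-to-one $\pi$ there is a finite-to-one $g$ with $(g\circ\pi)[\mu]=\mu$. We write $\delta_\U$ for the ultrafilter $\U$ viewed as a measure.

\begin{cor}\label{cor:NCF}
\
\begin{enumerate}[(a)]
\item There are only finitely many near coherence classes if and only if every measure has a finite-to-one image which is a finite convex combination of ultrafilters.
\item NCF holds if and only if every measure is nearly ultra.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that there are finitely many classes, and let $\mu$ be a measure. Theorem \ref{thm:coherence}, applied to the support of $\widehat\mu$, gives an image $\sum_{i<r}a_i\delta_{\V_i}$ with all $a_i>0$. If $r$ is the least possible, then the $\V_i$ are pairwise not nearly coherent, since otherwise a further map would identify two of them. Under NCF this means that $r=1$.

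Conversely, a convex combination, with positive coefficients, of finitely or countably many pairwise not nearly coherent ultrafilters keeps its number of atoms under every finite-to-one map.
\end{proof}

Every Q-measure is Rudin-Blass minimal, while under CH there are minimal measures which are not even Q$^+$ \cite{BMMS}. We can now show that the second result needs an extra hypothesis, even in the presence of minimal measures.

\begin{cor}\label{cor:minimal}
If there are only finitely many near coherence classes, then every Rudin-Blass minimal measure is a Q-measure. Hence it is consistent that Rudin-Blass minimal measures exist and all of them are Q-measures.
\end{cor}
\begin{proof}
Let $\mu$ be minimal. By the previous proof, it has an image $\sum_{i<r}a_i\delta_{\V_i}$ with $a_i>0$ and the $\V_i$ pairwise not nearly coherent. By minimality $\mu$ is in turn an image of this measure. So $\mu=\sum_{i<r}a_i\delta_{\U_i}$, where the $\U_i$ are again pairwise not nearly coherent.

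Let $\pi$ be finite-to-one, and take a finite-to-one $g$ with $(g\circ\pi)[\mu]=\mu$. The ultrafilter $(g\circ\pi)(\U_i)$ is an atom of $\mu$ and is nearly coherent with $\U_i$, so it equals $\U_i$. If a map sends an ultrafilter to itself, then its set of fixed points is in that ultrafilter \cite[Theorem 1]{Blass73}. So the set of fixed points of $g\circ\pi$ has measure $1$, and $\pi$ is injective on it. Thus $\mu$ is a Q-measure.

Mildenberger \cite{Mildenberger} constructed a model with finitely many near coherence classes and a selective ultrafilter. A selective ultrafilter is a Q-point, so it is a Rudin-Blass minimal measure in that model.
\end{proof}

\section{Questions}

The proof of Lemma \ref{lem:key} glues countably many selectors, and we do not see how to glue more. The example in Remark \ref{rem:sharp} has antichains of size $\mathfrak d$, which leaves room for the following.

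\begin{prob}
Suppose that there is a Q$^+$ ideal all of whose antichains have size less than $\mathfrak b$. Is there a Q-point?
\end{prob}

By Corollary \ref{cor:equiv}(3), a system of selectors need not be centered in order to yield a Q-point. We do not know how far this can be pushed.

\begin{prob}
Suppose that one can choose a selector of every partition into finite sets so that any two of the chosen sets have infinite intersection. Is there a Q-point?
\end{prob}

\end{document}
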